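\documentclass[11pt]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathbb D}
\newcommand{\V}{\mathcal V}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{The optimal stability constant in the polygonal\\Szeg\H{o}--Weinberger inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Among simple polygons of given area with at most $n$ sides, the regular $n$-gon has the largest first positive Neumann eigenvalue. Let $c_n$ be the best constant for which the area-normalized deficit is at least $c_n\A_n^2$, where $\A_n$ is the least relative symmetric difference from a regular $n$-gon of the same area. The known lower bound for $c_n$ has order $n^{-5}$. We prove that $c_n\ge1/(6\cdot10^5n)$ for $n\ge10$ and that $nc_n\to288\zeta(3)\lambda/(\pi^3(\lambda-1))=15.83\ldots$, where $\lambda$ is the first positive Neumann eigenvalue of the unit disk. We also show that the deficit controls $(\A_n-\pi^2/(3n^2))_+^2$ with a constant independent of $n$, and that $\pi^2/3$ cannot be lowered. For large $n$ the asymptotically sharp estimate holds for the harmonic mean of the first two positive eigenvalues.
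\end{abstract}

\section{Introduction}
Let $\mu_1(P)\le\mu_2(P)$ be the first two positive Neumann eigenvalues of a simple planar polygon $P$, and let $R_n$ be a regular $n$-gon. The quantities
\[
 F(P)=|P|\mu_1(P),\qquad G(P)=\frac{2|P|}{\mu_1(P)^{-1}+\mu_2(P)^{-1}}
\]
are invariant under similarities, and $F\le G$. On the unit disk $\D$ both equal $\pi\lambda$, where $\lambda=(j'_{1,1})^2=3.38995\ldots$. The disk maximizes $G$ among simply connected domains and $F$ among all planar domains, by the work of Szeg\H{o} \cite{Sz} and Weinberger \cite{We}. Quadratic stability is due to Nadirashvili \cite{Na} in the first setting and to Brasco and Pratelli \cite{BP} in the second.

The polygonal inequality $F(P)\le F(R_n)$, for $P$ with at most $n$ sides, was proved for triangles by Laugesen and Siudeja \cite{LS} and for convex quadrilaterals by Endo and Osting \cite{EO}. Luo and Xie \cite{LX} and Wang \cite{W} recently proved it for all $n$. Put
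\[
 D_n(P)=F(R_n)-F(P),\qquad
 \A_n(P)=\min_R\frac{|P\mathbin\triangle R|}{|P|},\qquad
 c_n=\inf_P\frac{D_n(P)}{\A_n(P)^2}.
\]
The minimum is over regular $n$-gons $R$ of area $|P|$. The infimum is over simple polygons with at most $n$ sides and $\A_n(P)>0$. Wang showed that $c_n>0$ for all $n\ge3$ and that $c_n\ge1/(60n^5)$ for $n\ge10$ \cite[Theorem 1.1]{W}. He obtained a constant of order $1/n$ for deficits below $4/(5n^5)$, and left the optimal dependence on $n$ open \cite[Remark 33.8]{W}. We determine both the order and the leading coefficient.

\begin{theorem}[The optimal constant]\label{thm:main}
For every $n\ge10$ and every simple polygon $P$ with at most $n$ sides,
\begin{equation}\label{eq:explicit}
 F(R_n)-F(P)\ge\frac{\A_n(P)^2}{6\cdot10^5\,n}.
\end{equation}
Moreover,
\[
 \lim_{n\to\infty}nc_n=\kappa:=\frac{288\,\zeta(3)\,\lambda}{\pi^3(\lambda-1)}=15.83\ldots.
\]
\end{theorem}

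The factor $1/n$ is needed only when the asymmetry is of order $n^{-2}$ or smaller. The next theorem locates the threshold exactly.

\begin{theorem}[A uniform inequality]\label{thm:uniform}
There is an absolute constant $c>0$ such that, for every $n\ge3$ and every simple polygon $P$ with at most $n$ sides,
\[
 F(R_n)-F(P)\ge c\left(\A_n(P)-\frac{\pi^2}{3n^2}\right)_+^2 .
\]
The statement is false if $\pi^2/3$ is replaced by any smaller number.
\end{theorem}

The lower bound for $\liminf nc_n$ comes from a stronger inequality.

\begin{theorem}[The harmonic mean]\label{thm:harmonic}
There are absolute constants $C,n_0$ such that, for $n\ge n_0$ and every simple polygon $P$ with at most $n$ sides,
\[
 F(R_n)-G(P)\ge\frac{\kappa-Cn^{-1/16}}{n}\,\A_n(P)^2 .
\]
In particular $R_n$ is the unique maximizer of $G$, up to similarity, for all large $n$.
\end{theorem}

We do not compute $c$, $C$ or $n_0$, and the numerical constant in \eqref{eq:explicit} is not optimal.

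The closest earlier work is \cite{W}. From it we take a circle-mean inequality and a formula for the conformal radius of a triangular sector. The decomposition of the conformal radius into sectors goes back to Solynin \cite{So}. Inequality \eqref{eq:explicit} also uses Wang's estimate for small deficits, and Theorem~\ref{thm:uniform} uses $c_n>0$ for finitely many $n$. For the Dirichlet eigenvalue of convex polygons with many sides, Cheng, Gui, Hu and Li \cite{CGHL} pass from an estimate at one scale to arbitrarily small deformations by bounding third derivatives along rays. Section~\ref{sec:remove} follows that idea, and obtains the derivative bounds from the two-constants theorem. For the Steklov eigenvalue, Cheng and Zhang \cite{CZ} proved stability on convex polygons with a side-length weight of optimal order in $n$.

\subsection*{Structure of the proof}
Section~\ref{sec:conformal} proves $\A_n\le20\sqrt{D_n}+160n^{-2}$. This settles all deficits much larger than $n^{-5}$. Section~\ref{sec:expansion} compares the spectral deficit with the deficit of the conformal radius, up to an additive error $O(n^{-21/5})$. Section~\ref{sec:fan} estimates the conformal radius on a fan of triangles, and Section~\ref{sec:small} places every polygon with a small deficit in a ball of vertex parameters. Section~\ref{sec:remove} turns the additive error into a relative one. Section~\ref{sec:area} computes the asymmetry on the ball. Section~\ref{sec:global} proves the lower bounds and Section~\ref{sec:optimal} proves their optimality.

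\paragraph{Why the order is $1/n$.}
Slide the vertex of $R_n$ at angle $\theta$ along the circumcircle through a small angle $\chi(\theta)$, with $\chi$ smooth. The deficit of $G$ is of order $n^{-3}\int\chi'^2$, and the asymmetry is of order $n^{-1}\min_s\int|\chi-s|$. The constant $\kappa$ comes from the sharp Poincar\'e inequality between these two integrals.

\paragraph{Conventions.}
We write $h=2\pi/n$, $L=\log n$ and
\[
 E_n(P)=F(R_n)-G(P)\le D_n(P),\qquad E_n^+=\max(E_n,0).
\]
The letters $C,c$ denote positive absolute constants. From Section~\ref{sec:expansion} on, $n$ is large unless stated otherwise. Terminating decimals are exact.

\section{Conformal coefficients and the distance to the disk}\label{sec:conformal}
Let $dm=dA/\pi$ on $\D$, $g(r)=J_1(\sqrt\lambda r)/J_1(\sqrt\lambda)$ and $U=g(r)e^{i\theta}$. Then $\int|U|^2dm=1-1/\lambda$ and $\int|\nabla U|^2dm=\lambda-1$. The function $g(\sqrt s)/\sqrt s$ is convex on $[0,1]$, since its second derivative is a positive multiple of $J_3(\sqrt{\lambda s})s^{-3/2}$. Its tangent at $s=1$ gives $g\ge r(3-r^2)/2$. Hence $r\le g\le1$ and $1-g^2\le(1-r^2)^2$. Consequently
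\begin{equation}\label{eq:rk}
 r_k:=1-\lambda(k+1)\int(1-g^2)|z|^{2k}dm
 \quad\text{satisfies}\quad 1-\frac{2\lambda}{(k+2)(k+3)}\le r_k\le1 .
\end{equation}
Using $\lambda<3.39$ and $(k+2)(k+3)\ge6(k+1)$, we get
\begin{equation}\label{eq:rk2}
 r_k\ge\frac{k^2}{(k+1)^2}+\frac{0.37}{k+1},\qquad r_k\ge0.435\qquad(k\ge1).
\end{equation}

For a conformal map $f:\D\to P$ write $Q=f'/f'(0)=1+q$, $q=\sum_{k\ge1}\gamma_kz^k$, and
\[
 w_k=\frac{|\gamma_k|^2}{k+1},\qquad T=\sum_{k\ge1}w_k=\frac{|P|}{\pi|f'(0)|^2}-1,\qquad X=\sum_{k\ge1}\frac{w_k}{k+1}.
\]
Angular integration gives
\begin{equation}\label{eq:mass}
 \lambda\int|U|^2\Big(\frac{|Q|^2}{1+T}-1\Big)dm=\frac1{1+T}\sum_kr_kw_k .
\end{equation}
Put $d(P)=(\lambda-1)(\pi\lambda/G(P)-1)$ and $d_n=d(R_n)$. The first positive eigenvalue of $R_n$ is double, and rotations act on its eigenspace as on $\mathbb R^2$ \cite[Lemma 19.1]{W}. Thus $G(R_n)=F(R_n)$ and
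\begin{equation}\label{eq:convert}
 E_n(P)=\frac{F(R_n)G(P)}{\pi\lambda(\lambda-1)}\,\big(d(P)-d_n\big).
\end{equation}
By \cite[Lemma 20.2]{W},
\begin{equation}\label{eq:dn}
 d_n\le4\zeta(3)n^{-3}+8.4\,n^{-4}\qquad(n\ge10).
\end{equation}
For large $n$ this also follows from \eqref{eq:dnTn} below.

Call $f$ \emph{balanced} if $\int U|Q|^2dm=0$. Szeg\H{o}'s degree argument \cite{Sz} provides a balanced map onto every $P$. The two components of $U\circ f^{-1}$ then have mean zero and orthogonal gradients of equal norm. The variational principle for $\mu_1^{-1}+\mu_2^{-1}$ and \eqref{eq:mass} give
\begin{equation}\label{eq:szego}
 \sum_kr_kw_k\le d(P)(1+T).
\end{equation}
The balance condition reads $\bar\gamma_1\int rg\,dm=-\int U|q|^2dm$, so that $|\gamma_1|\le2T$.

\begin{lemma}[A weighted circle mean]\label{lem:circle}
If $P$ has at most $m$ strictly convex vertices, then
\[
 \sum_{k\ge1}\frac{k^2}{(k+1)^2}w_k\ge4\sum_{j\ge1}\frac1{(jm+1)^3}-\frac{2T}{m^2}.
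\]
\end{lemma}
\begin{proof}
Put $Y(s)=\sum_k|\gamma_k|^2e^{-ks}$. Wang's inequality \cite[Lemma 19.3]{W} states that
\[
 Y''/4+bY'+b^2(1+Y)\ge(1+b)^2e^{-ms}\qquad(s>0,\ b\ge0).
\]
Take $b=(e^{ms}-1)^{-1}$. Since $Y'\le0$, we obtain $Y''\ge4b-4b^2Y$. Integrate against $\frac12s^2e^{-s}\,ds$. The terms $Y''$ and $4b$ give the two series in the statement. For the last term use $s^2b^2\le e^{-ms}/m^2$ and $\int_0^\infty e^{-ms}Y\,ds\le T$.
\end{proof}

\begin{proposition}[A global bound on the asymmetry]\label{prop:global}
For $n\ge10$ and every simple polygon with at most $n$ sides,
\[
 \A_n(P)\le20\sqrt{E_n^+(P)}+160\,n^{-2}.
\]
\end{proposition}
\begin{proof}
Write $E=E_n^+(P)$ and $d=d(P)$. Since $\A_n\le2$, we may assume $E\le0.01$. By \eqref{eq:dn}, $F(R_n)>10.62$ and $G(P)>10.61$. The factor in \eqref{eq:convert} then exceeds $4$, so
\begin{equation}\label{eq:dupper}
 d\le d_n+E/4\le5.65\,n^{-3}+E/4\le0.00815 .
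\end{equation}
Take $f$ balanced. By \eqref{eq:rk2} and \eqref{eq:szego}, $T\le d/(0.435-d)\le2.35d$. It follows that $dT+2T/n^2\le4.2n^{-4}+0.015E$. We also have
\[
 4\sum_{j\ge1}(jn+1)^{-3}\ge4\zeta(3)n^{-3}-12\zeta(4)n^{-4},\qquad 12\zeta(4)<13 .
\]
Combine \eqref{eq:rk2}, \eqref{eq:dn} and \eqref{eq:szego} with Lemma~\ref{lem:circle} at $m=n$. The terms of order $n^{-3}$ cancel:
\[
 0.37X\le d(1+T)+2T/n^2-4\zeta(3)n^{-3}+13n^{-4}\le0.265E+25.6\,n^{-4}.
\]
Thus $X\le0.72E+70n^{-4}$.

Normalize $f(0)=0$ and $f'(0)=1$. On each circle $|z|=r<1$ the mean of $|f(z)-z|^2$ is at most $X$. The set $Z=\{z\in\D:|f(z)|>1\}$ lies in $\{|f(z)-z|>1-|z|\}$, so Chebyshev's inequality gives
\[
 |Z|\le2\pi\int_0^1\min\{1,X(1-r)^{-2}\}\,dr\le4\pi\sqrt X .
\]
The centered disk $\Omega$ of area $|P|$ contains $\D$. Therefore $|P\setminus\Omega|\le\int_Z|1+q|^2dA\le2|Z|+2\pi T$, and
\[
 |P\mathbin\triangle\Omega|/|P|\le16\sqrt X+4T\le14\sqrt E+140\,n^{-2}.
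\]
Let $R$ be a centered regular $n$-gon of area $|P|$. Comparison with its circumscribed disk gives $|R\mathbin\triangle\Omega|/|P|\le2(h/\sin h-1)\le14n^{-2}$. Add the two bounds.
\end{proof}

\section{The first two eigenvalues and the conformal radius}\label{sec:expansion}
\begin{lemma}[Second-order expansion]\label{lem:expansion}
There are $T_0>0$ and real numbers $\omega_k$, with $|\omega_k-1|\le C/k^2$ for $k\ge1$ and $\omega_k\ge1$ for $k\ge2$, such that every conformal map onto a convex polygon with $T\le T_0$ satisfies
\[
 d(P)=\sum_{k\ge1}\omega_kw_k+O(T^{7/5}).
\]
In particular,
\begin{equation}\label{eq:dT}
 d(P)\ge T-Cw_1-CT^{7/5},\qquad |d(P)-T|\le CX+CT^{7/5}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Integrability.} By convexity, the Schwarz--Christoffel formula reads $\log Q(z)=-2\int\log(1-z\bar\zeta)\,d\nu(\zeta)$ with a probability measure $\nu$ on the circle. As $T\to0$, every Taylor coefficient of $\log Q$ tends to zero, so $\nu$ tends weakly to the uniform measure. Choose $T_0\le1$ so that every arc of length $1/4$ has $\nu$-mass at most $1/16$. Then $|Q(z)|\le C(1-|z|)^{-1/8}$ and $\|q\|_4\le C$. Since $\|q\|_2^2=T$, interpolation gives
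\[
 \big\||q|^2\big\|_{20/19}\le\|q\|_2^{9/5}\|q\|_4^{1/5}\le CT^{9/10}.
\]
The function $V=|Q|^2/(1+T)-1$ therefore satisfies
\begin{equation}\label{eq:V}
 \|V-2\re q\|_{20/19}\le CT^{9/10},\qquad \|V\|_{20/19}\le CT^{1/2}.
\end{equation}

\emph{Perturbation.} Give $P$ area $\pi$. Equip the mean-zero functions in $H^1(\D)$ with the Dirichlet inner product. The numbers $1/\mu_k(P)$ are the eigenvalues of the form
\[
 \int uv\,dm+\Big[\int Vuv\,dm-\int Vu\,dm\int Vv\,dm\Big].
\]
The bracket has norm $O(T^{1/2})$, by \eqref{eq:V} and the embedding $H^1\subset L^{40}$. Its second term has norm $O(T)$. Let $(\lambda_i,\phi_i)_{i\ge0}$ be the Neumann eigenpairs of $\D$, orthonormal in $L^2(dm)$, and set
\[
 \mathcal S(\Phi)=\sum_{\lambda_i\ne\lambda}\frac{|\langle\Phi,\phi_i\rangle|^2}{\lambda_i-\lambda}.
\]
This quadratic form is bounded on the dual of $H^1$, hence on $L^{20/19}$. Apply second-order perturbation theory to the sum of the two eigenvalues near $1/\lambda$ \cite[Chapters II and VII]{Ka}. The unperturbed eigenvectors are the components of $\sqrt{2/(\lambda-1)}\,U$, and we obtain
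\[
 d(P)=\lambda\int V|U|^2dm+\lambda^2\mathcal S(VU)+O(T^{3/2}).
\]
Here the term $i=0$ of $\mathcal S$ is the first-order contribution of the second term in the bracket. By \eqref{eq:V}, replacing $V$ by $q+\bar q$ in $\mathcal S(VU)$ costs $O(T^{7/5})$. The terms of $(q+\bar q)U$ have the distinct angular frequencies $1\pm k$. With \eqref{eq:mass}, this gives the expansion with
\[
 \omega_k=r_k+\lambda^2(k+1)(S_{k,k+1}+S_{k,k-1}),\qquad S_{k,m}=\mathcal S(r^kg\,e^{im\theta}).
\]

\emph{The coefficients.} We have $S_{k,1}\ge0$. For $m\ge2$ all eigenvalues in angular order $m$ are at least $m^2>\lambda$. Hence $0\le S_{k,m}\le[(k+1)(m^2-\lambda)]^{-1}$, and \eqref{eq:rk} gives $|\omega_k-1|\le C/k^2$. For $m\ge2$, Cauchy--Schwarz against $z^m$ and $g\ge r$ also give
\[
 S_{k,m}\ge\frac{|\langle r^kge^{im\theta},z^m\rangle|^2}{\int|\nabla z^m|^2dm}\ge\frac2{m(k+m+3)^2}.
\]
Thus $\omega_k-1\ge\lambda^2/(k+2)^2-2\lambda/((k+2)(k+3))>0$ for $k\ge3$. Finally $\omega_2-1\ge\lambda^2/32-\lambda/10>0$.
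\end{proof}

\section{The conformal radius on a fan}\label{sec:fan}
For $\xi=(\tau,\rho)\in\mathbb R^n\times\mathbb R^n$, with indices modulo $n$, let $P_\xi$ have the vertices
\[
 v_j=e^{\rho_j+i\theta_j},\qquad\theta_j=jh+\tau_j .
\]
Every convex $n$-gon containing the origin in its interior has this form. Put
\[
 a_j=\theta_{j+1}-\theta_j=h(1+x_j),\qquad x_j'=x_{j+1}-x_j,\qquad\sigma_j=\rho_{j+1}-\rho_j .
\]
Note that $\sum x_j=0$. On $\mathbb R^n$ we write $\|\cdot\|$ for the Euclidean norm. For a function $\psi$ on the circle put $[\psi]^2=\sum_k|k||\hat\psi(k)|^2$. Let $\ell_\rho$ be the piecewise linear function with $\ell_\rho(jh)=\rho_j$, and set
\[
 [\rho]=[\ell_\rho],\qquad\|\xi\|_*^2=\|x\|^2+h^{-4}[\rho]^2 .
\]

Let $P=P_\xi$ be convex and take $f(0)=0$. Write the boundary as $|z|=e^{\varphi(\theta)}$. The triangle $\Delta_j$ with vertices $0,v_j,v_{j+1}$ has angle fraction $p_j=a_j/(2\pi)$ and area fraction $b_j=|\Delta_j|/|P|$. Let $\delta_j$ be half the difference of its base angles. The sine rule gives
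\begin{equation}\label{eq:sine}
 |\tanh(\sigma_j/2)|=\tan(a_j/2)\,|\tan\delta_j| .
\end{equation}
Map the unit circular sector of opening $a_j$ conformally onto $\Delta_j$ by $\Psi_j$, sending corners to corresponding corners. Put $\varrho_j=\lim_{y\to0}|\Psi_j(y)/y|$. The Schwarz--Christoffel computation in \cite[Lemma 23.1 and its proof]{W} gives, when $|P|=\pi$,
\begin{equation}\label{eq:sector}
 -2\log\varrho_j=\log(p_j/b_j)+\Lambda(p_j)+W(p_j,\delta_j/\pi),
\end{equation}
where
\[
 \Lambda(p)=2\sum_{k\ge3\text{ odd}}\frac{(2^k-2)\zeta(k)}kp^k,\qquad
 W(p,t)=\sum_{i\ge0}\log\frac{1-t^2/(i+\frac12+p)^2}{1-t^2/(i+\frac12-p)^2}\ge28\zeta(3)pt^2 .
\]
The series also shows that $W(p,t)\le Cpt^2$ for $p,|t|\le1/8$.

We need the exact loss in the decomposition into sectors. Let $H$ be harmonic in $P$ with boundary values $\log|z|$. Let $H_j$ be harmonic in $\Delta_j$, equal to $\log|z|$ on the base, with zero normal derivative on the two rays. Explicitly, $H_j(\Psi_j(y))=\log|\Psi_j(y)/y|$. Define
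\[
 \Gamma=\sum_j\int_{\Delta_j}|\nabla(H-H_j)|^2 .
\]

\begin{lemma}[The fan identity]\label{lem:identity}
For every convex $P_\xi$,
\[
 \log(1+T)=\sum_jp_j\log\frac{p_j}{b_j}+\sum_jp_j\big[\Lambda(p_j)+W(p_j,\delta_j/\pi)\big]+\frac\Gamma\pi .
\]
\end{lemma}
\begin{proof}
Scale so that $|P|=\pi$. Then $\log(1+T)=-2H(0)$ and $H_j(0)=\log\varrho_j$. Green's formula gives
\[
 \int_P|\nabla H|^2=\int_0^{2\pi}\varphi\,d\theta-2\pi H(0),\qquad
 \int_{\Delta_j}|\nabla H_j|^2=\int_{\theta_j}^{\theta_{j+1}}\varphi\,d\theta-a_jH_j(0).
\]
In the Dirichlet integral on $\Delta_j$, $H_j$ is orthogonal to every function vanishing on the base. Hence $\int_P|\nabla H|^2=\sum_j\int_{\Delta_j}|\nabla H_j|^2+\Gamma$. Subtract and insert \eqref{eq:sector}.
\end{proof}

The same orthogonality shows that $\Gamma$ is the minimum of $\sum_j\int_{\Delta_j}|\nabla(v-H_j)|^2$ over $v\in H^1(P)$ with boundary values $\log|z|$.

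On the regular polygon $P_0$ we have $\Gamma=0$ by reflection. Its value $T_n$ of $T$ therefore satisfies $\log(1+T_n)=\Lambda(1/n)$. By symmetry $w_k=0$ there for $k<n$, so Lemma~\ref{lem:expansion} gives
\begin{equation}\label{eq:dnTn}
 d_n=T_n+O(h^{21/5})=4\zeta(3)n^{-3}+O(h^{21/5}).
\end{equation}
Put $\Theta=\log(1+T)-\log(1+T_n)$ and
\[
 J(x)=\frac{4\zeta(3)}{n^4}\sum_j\big((1+x_j)^4-1\big)
 =\frac{4\zeta(3)}{n^4}\sum_jx_j^2(6+4x_j+x_j^2)\ge\frac{12\zeta(3)}{n^4}\|x\|^2 .
\]
The first sum in Lemma~\ref{lem:identity} is nonnegative. Apply Jensen's inequality to the powers of degree at least five in $\Lambda$. We obtain
\begin{equation}\label{eq:lower}
 T-T_n\ge\Theta\ge J(x)+3\sum_jp_j^2\delta_j^2+\Gamma/\pi .
\end{equation}

\paragraph{Nearly regular fans.}
Call $\xi$ \emph{nearly regular} if $|x_j|\le1/2$ and $|\sigma_j|\le h^2/10$ for all $j$. Then $e^{|\sigma_j|}\cos a_j<1$, so all base angles are acute. Hence $P_\xi$ is convex and $|\varphi'|\le Ch$. By \eqref{eq:sine}, $|\sigma_j|$ is comparable with $h|\delta_j|$.

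For a bounded random variable $y$, Hoeffding's lemma gives $\log\mathbb Ee^y-\mathbb Ey\le\frac12\|y\|_\infty^2$. We use this twice. First, $b_j/p_j$ is proportional to $e^{\rho_j+\rho_{j+1}}\sin(a_j)/a_j$, which bounds the first sum in Lemma~\ref{lem:identity}. Thus a nearly regular fan satisfies
\begin{equation}\label{eq:upper}
 \Theta\le J(x)+C(\|\sigma\|^2+\|\rho\|_\infty^2+h^4)+\Gamma/\pi .
\end{equation}
Second, on the unit circle $|f|^2$ has mean $|f'(0)|^2(1+X)$ and $\log|f|$ has mean $\log|f'(0)|$. Therefore
\begin{equation}\label{eq:X}
 \log(1+X)\le2\|\varphi\|_\infty^2 .
\end{equation}

\begin{lemma}[The cost of joining the sectors]\label{lem:glue}
Let $\xi$ be nearly regular and put $\mathcal R=h^2(\|x\|\,\|x'\|)^{1/2}+\|\sigma\|+h^{5/2}$. Then
\[
 \sqrt\Gamma\le C([\rho]+\mathcal R),\qquad[\rho]\le C(\sqrt\Gamma+\mathcal R).
\]
In particular,
\begin{equation}\label{eq:coercive}
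 h^4\|\xi\|_*^2\le C(\Theta+h^5).
\end{equation}
\end{lemma}
\begin{proof}
On $\Delta_j$ write $\theta=\theta_j+a_ju$, $0\le u\le1$, and $y=\log|z|-\varphi(\theta)\le0$. In the coordinates $(y,\theta)$ the Dirichlet integral has coefficient matrix $A=I+O(h)$. Along a side $\varphi''=1+\varphi'^2$, and hence
\begin{equation}\label{eq:phi}
 \varphi=\rho_j+\sigma_ju+\tfrac12a_j^2(u^2-u)+\epsilon_j(u),\qquad
 \epsilon_j(0)=\epsilon_j(1)=0,\quad|\epsilon_j'|\le Ch^4 .
\end{equation}
The function
\[
 \phi(y,u)=\sum_{m\ge1}\frac{e^{2\pi my}\cos2\pi mu}{2\pi^2m^2}
\]
is harmonic for $y<0$, satisfies $\phi_u=0$ at $u=0,1$, and has $\phi(0,u)=\frac12(u^2-u)+\frac1{12}$. Put $K_j=a_j^2\phi(y/a_j,u)$. Its energy is $O(h^4)$.

On the base, $H_j-K_j$ equals a constant plus $\sigma_ju+\epsilon_j(u)$. Extend these boundary values by multiplying $\sigma_ju+\epsilon_j(u)$ by $e^{y/a_j}$. The extension $Z_j$ has energy $O(\sigma_j^2+h^8)$. The function $v=H_j-K_j-Z_j$ vanishes on the base, so the weak equations for $H_j$ and $K_j$ give
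\[
 \int\nabla v\cdot A\nabla v=-\int\nabla v\cdot(A-I)\nabla K_j-\int\nabla v\cdot A\nabla Z_j .
\]
It follows that $\|\nabla(H_j-K_j)\|_{L^2(\Delta_j)}\le C(|\sigma_j|+h^3)$.

Next let $a=a_j+(a_{j+1}-a_j)u$ and $K=a^2\phi(y/a,u)$ on $\Delta_j$. These functions agree on the common rays and define $K\in H^1(P)$. By Parseval's identity, $\phi$, $\nabla\phi$, $y\nabla\phi$, $y\nabla^2\phi$ and $y^2\nabla^2\phi$ are square integrable on the half-strip. Integrating the derivative with respect to $a$ from $a_j$ to $a$ therefore gives $\|\nabla(K-K_j)\|_{L^2(\Delta_j)}\le Ch^2|x_j'|$. Since $\|x'\|\le2\|x\|$, we conclude that
\begin{equation}\label{eq:broken}
 \sum_j\int_{\Delta_j}|\nabla(H_j-K)|^2\le C\mathcal R^2 .
\end{equation}

Let $\psi$ be the boundary value of $H-K$, as a function of $\vartheta=h(j+u)$. By \eqref{eq:phi}, the function $\tilde\psi=\psi-\ell_\rho+h^2/12$ equals
\[
 \tfrac1{12}(h^2-a^2)+\tfrac12(a_j^2-a^2)(u^2-u)+\epsilon_j(u).
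\]
Thus $\|\tilde\psi\|_2\le Ch^{1/2}(h^2\|x\|+h^{7/2})$ and $\|\tilde\psi'\|_2\le Ch^{-1/2}(h^2\|x'\|+h^{7/2})$. As $\|x\|\le\sqrt n$, we get $[\tilde\psi]^2\le\|\tilde\psi\|_2\|\tilde\psi'\|_2\le C\mathcal R^2$.

The passage from $(\log|z|,\theta)$ to $(y,\vartheta)$ is uniformly bi-Lipschitz. Hence the least energy of an extension of $\psi$ to $P$ is comparable with $[\psi]^2$. One extension is $H-K$, which with \eqref{eq:broken} gives the bound on $[\rho]$. Adding $K$ to the least-energy extension gives a competitor for $\Gamma$, which proves the other bound. Finally \eqref{eq:lower} gives $\Gamma+\mathcal R^2\le C(\Theta+h^5)$, and \eqref{eq:coercive} follows.
\end{proof}

\section{Polygons with a small deficit}\label{sec:small}
Write $\hat\rho_k=n^{-1}\sum_j\rho_je^{-ijkh}$. We fix rotations, dilations and translations by the linear conditions
\[
 \V=\Big\{\xi=(\tau,\rho):\ \sum_j\tau_j=\sum_j\rho_j=0,\ \hat\rho_1=0\Big\}.
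\]
For $k\ne0$ we have $\hat\ell_\rho(k)=\hat\rho_k\sin^2(kh/2)/(kh/2)^2$. Hence $\sum_{|k|\le n/2}|k||\hat\rho_k|^2\le C[\rho]^2$. When $\sum\tau_j=\sum\rho_j=0$, Parseval's identity and Cauchy--Schwarz give
\begin{equation}\label{eq:norms}
 \|\sigma\|+h\sum_j|\rho_j|\le C[\rho],\qquad
 \|\rho\|_\infty\le C\sqrt L\,[\rho],\qquad
 \|\tau\|_\infty\le h\sum_j|x_j|\le C\sqrt h\,\|x\| .
\end{equation}
Fix an absolute $\varepsilon_0\in(0,1/2)$ so small that $\|\xi\|_*\le\varepsilon_0$ implies near regularity, and that Lemma~\ref{lem:analytic} below holds.

\begin{proposition}[Localization]\label{prop:local}
There is an absolute $\varepsilon_1>0$ with the following property. If $P$ has at most $n$ sides and $E_n(P)\le\varepsilon_1n^{-4}$, then $P$ is similar to $P_\xi$ for some $\xi\in\V$ with
\[
 \|\xi\|_*^2\le C\big(n^4E_n^+(P)+h^{1/5}\big)\le\varepsilon_0^2 .
\]
\end{proposition}
\begin{proof}
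Let $\varepsilon_1\le1$ and take a balanced map with $f(0)=0$. As in \eqref{eq:dupper}, $d(P)\le d_n+E_n^+/4$ and $T=O(h^3)$. Suppose that $P$ has at most $n-1$ strictly convex vertices. Since $j(n-1)+1\le jn$, Lemma~\ref{lem:circle}, \eqref{eq:rk2} and \eqref{eq:szego} give
\[
 d(P)\ge\frac{4\zeta(3)}{n^3}+\frac4{(2n-1)^3}-\frac4{(2n)^3}-O(h^5)\ge\frac{4\zeta(3)}{n^3}+\frac3{4n^4}-O(h^5).
\]
This contradicts \eqref{eq:dnTn}. Thus $P$ is a convex $n$-gon. After a rotation and a dilation, $P=P_\xi$ with $\sum\tau_j=\sum\rho_j=0$.

Balance gives $w_1\le2T^2$. By \eqref{eq:dT} and \eqref{eq:dnTn}, $T-T_n\le C\eta h^4$, where $\eta=n^4E_n^++h^{1/5}$. Now \eqref{eq:lower} and \eqref{eq:sine} yield, for small $\varepsilon_1$ and in this order,
\[
 \|x\|\le C\sqrt\eta\le\tfrac12,\qquad|\delta_j|\le C\sqrt\eta\,h,\qquad|\sigma_j|\le C\sqrt\eta\,h^2 .
\]
So $\xi$ is nearly regular, and \eqref{eq:coercive} gives $\|\xi\|_*^2\le C\eta$.

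It remains to arrange $\hat\rho_1=0$. Move the center to a point $z_0$ with $|z_0|\le3|\hat\rho_1|\le Ch^2\|\xi\|_*$. This adds $\log(1-z_0/v_j)$ to $\rho_j+i\tau_j$. By \eqref{eq:norms}, $v_j=e^{ijh}(1+O(\sqrt h))$. The new first coefficient is therefore
\[
 \beta(z_0)=\hat\rho_1-\bar z_0/2+O(\sqrt h\,|z_0|).
\]
The map $z_0\mapsto z_0+2\overline{\beta(z_0)}$ sends the disk $|z_0|\le3|\hat\rho_1|$ into itself. By Brouwer's theorem $\beta$ has a zero there. Consecutive values of $\log(1-z_0/v_j)$ differ by $O(h|z_0|)$. Hence $\|x\|$ changes by $O(h^{-1/2}|z_0|)$ and $[\rho]$ by $O(|z_0|)$, so $\|\xi\|_*$ grows by at most a constant factor. Subtract the means of $\tau$ and $\rho$ once more, and decrease $\varepsilon_1$ if necessary.
\end{proof}

\section{Removing the additive error}\label{sec:remove}
\begin{lemma}[Estimates on the parameter ball]\label{lem:ball}
If $\xi\in\V$ and $\|\xi\|_*\le\varepsilon_0$, then
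\[
 \Theta-Ch^{21/5}\le d(P_\xi)-d_n\le Ch^4L .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:norms}, $\|\varphi\|_\infty\le Ch^2\sqrt L$. Lemma~\ref{lem:glue}, \eqref{eq:upper} and \eqref{eq:X} give $\Theta+X\le Ch^4L$, and so $T=O(h^3)$. The upper bound follows from \eqref{eq:dT} and \eqref{eq:dnTn}. For the lower bound it suffices to prove $w_1\le Ch^5L$.

Take $f'(0)>0$. On the unit circle $\log(f(z)/z)=\varphi(t+\alpha(t))+i\alpha(t)$, where $z=e^{it}$. The function $\alpha$ is conjugate to the real part, so $\|\alpha\|_2\le C\|\varphi\|_\infty$. Comparing first Fourier coefficients gives
\[
 \gamma_1=4\hat\varphi(1)+O(\|\varphi'\|_\infty\|\varphi\|_\infty)=4\hat\varphi(1)+O(h^3\sqrt L).
\]
In the integral for $\hat\varphi(1)$, replace $e^{-i\theta}d\theta$ by $e^{-i\vartheta}d\vartheta$, with $\vartheta=h(j+u)$ as above. The error is at most $C\|\varphi\|_\infty(\|\tau\|_\infty+h\sum|x_j|)\le Ch^{5/2}\sqrt L$. By \eqref{eq:phi},
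\[
 \varphi=\ell_\rho(\vartheta)+\tfrac12h^2(u^2-u)+O(h^2|x_j|+h^4).
\]
The first two terms have vanishing first coefficient in $\vartheta$, because $\hat\rho_1=0$ and the second term has period $h$. The remainder contributes $O(h^{5/2})$. Thus $|\gamma_1|\le Ch^{5/2}\sqrt L$.
\end{proof}

\begin{lemma}[Holomorphic dependence]\label{lem:analytic}
For a sufficiently small absolute $\varepsilon_0$, suppose that $\|x\|_\infty\le\varepsilon_0$, $\|\rho\|_\infty\le h$ and $\|\sigma\|_\infty\le h^2$. Then $t\mapsto d(P_{t\xi})$ extends holomorphically to $|t|<1$, with modulus at most $C$. Moreover $0$ is a critical point of $\xi\mapsto d(P_\xi)$.
\end{lemma}
\begin{proof}
Map the fan of $P_0$ to that of $P_{t\xi}$ linearly on each triangle. Up to rotations, the map on the $j$th triangle is $e^{t\rho_j}N_j$, where $N_j$ fixes $(1,0)$ and sends $(\cos h,\sin h)$ to
\[
 e^{t\sigma_j}\big(\cos(h+thx_j),\ \sin(h+thx_j)\big).
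\]
For complex $|t|\le1$ we have $N_j=I+O(\varepsilon_0+h)$. The pulled-back energy $\mathfrak a_t$ and mass $\mathfrak m_t$ have coefficients $(\det N_j)(N_j^\top N_j)^{-1}$ and $e^{2t\rho_j}\det N_j$. These are holomorphic in $t$ and within $C(\varepsilon_0+h)$ of $I$ and $1$.

On $H^1(P_0)$ with inner product $\mathfrak a_0+\mathfrak m_0$, define $\mathsf K_t$ by $(\mathfrak a_t+\mathfrak m_t)(\mathsf K_tu,v)=\mathfrak m_t(u,v)$. This family is holomorphic, and $\|\mathsf K_t-\mathsf K_0\|\le C(\varepsilon_0+h)$. The operator $\mathsf K_0$ is self-adjoint with eigenvalues $1$ and $1/(1+\mu_k(P_0))$. The radial map from $P_0$ to $\D$ is $(1+O(h))$-bi-Lipschitz, so these eigenvalues converge to those of the disk. A fixed small circle around $1/(1+\lambda)$ therefore encloses exactly two eigenvalues of $\mathsf K_t$, and the resolvent is uniformly bounded on it. The operator
\[
 \frac1{2\pi i}\oint\frac z{1-z}\,(z-\mathsf K_t)^{-1}dz
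\]
is holomorphic in $t$, uniformly bounded and of rank two. For real $t$ its trace is $\mu_1^{-1}+\mu_2^{-1}$. The area is holomorphic and close to $\pi$. This proves the first assertion.

The same construction shows that $d(P_\xi)$ is smooth near $\xi=0$. It is invariant under cyclic shifts of the index, so its gradient at $0$ is constant in each of the blocks $\tau$ and $\rho$. It is also invariant under adding a constant to $\tau$ or to $\rho$. Hence the gradient vanishes.
\end{proof}

\begin{lemma}[Derivatives of a function that is small on the real axis]\label{lem:two}
Let $\Phi$ be holomorphic in $|t|<1$ with $|\Phi|\le C$. Suppose $|\Phi|\le\eta$ on $(-1,1)$, where $n^{-5}\le\eta\le1$. Then $|\Phi^{(k)}(t)|\le C\eta L^k$ for $-1/2\le t\le1/2$ and $k\le3$.
\end{lemma}
\begin{proof}
In either half-disk, the harmonic measure of the semicircle at a point $t$ with $|t|\le3/4$ is at most $C|\im t|$. The two-constants theorem gives $|\Phi(t)|\le C\eta^{1-C|\im t|}$. This is at most $C\eta$ when $|\im t|\le1/L$. Apply Cauchy's estimate on disks of radius $1/L$.
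\end{proof}

\begin{proposition}[Sharp coercivity]\label{prop:sharp}
Let $\xi\in\V$. If $\|\xi\|_*\le\varepsilon_0$, then
\begin{equation}\label{eq:allmodes}
 d(P_\xi)-d_n\ge ch^4\|\xi\|_*^2 .
\end{equation}
If $\|\xi\|_*\le\varepsilon_0h^{1/15}$, then
\begin{equation}\label{eq:sharp}
 (1-Ch^{1/16})\frac{24\zeta(3)}{n^4}\|x\|^2\le d(P_\xi)-d_n\le Ch^4L^3\|\xi\|_*^2 .
\end{equation}
\end{proposition}
\begin{proof}
Fix $\xi\in\V$ with $\|\xi\|_*=\varepsilon_0$, and put $\Phi(t)=d(P_{t\xi})-d_n$. We prove the assertions for $t\xi$, $0<t\le1$. Lemma~\ref{lem:ball} and $\Theta\ge0$ give $|\Phi|\le Ch^4L$ on $(-1,1)$. By Lemmas~\ref{lem:analytic} and~\ref{lem:two}, $\Phi(0)=\Phi'(0)=0$, and on $[0,1/2]$
\[
 |\Phi''|\le Ch^4L^3,\qquad|\Phi'''|\le Ch^4L^4 .
\]
The first bound gives the upper estimate in \eqref{eq:sharp}. The second shows that $\Phi(t)/t^2=\int_0^1(1-s)\Phi''(st)\,ds$ has Lipschitz constant at most $Ch^4L^4$ on $[0,1/2]$.

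Put $t_0=h^{1/15}$, so that $h^{21/5}/t_0^2=h^4t_0$. For $t_0\le t\le1$, Lemma~\ref{lem:ball} combined with \eqref{eq:coercive} and with \eqref{eq:lower} gives, respectively,
\[
 \Phi(t)/t^2\ge ch^4-Ch^4t_0,\qquad
 \Phi(t)/t^2\ge(1-t)\frac{24\zeta(3)}{n^4}\|x\|^2-Ch^4t_0 .
\]
For $0<t\le t_0$, the quotient differs from its value at $t_0$ by at most $Ch^4L^4t_0\le Ch^{4+1/16}$. This proves \eqref{eq:allmodes} for all $t$. For $t\le t_0$ it also gives
\[
 \Phi(t)\ge\frac{24\zeta(3)}{n^4}\|tx\|^2-Ch^{4+1/16}t^2 .
\]
By \eqref{eq:allmodes}, the last term has modulus at most $Ch^{1/16}\Phi(t)$ and can be absorbed.
\end{proof}

\section{The symmetric difference from the regular polygon}\label{sec:area}
Let $B$ be the $1$-periodic function with $B(s)=s(1-s)$ on $[0,1]$. It satisfies $B(s)\le|s|$ and has mean $1/6$.

\begin{lemma}[The asymmetry in fan coordinates]\label{lem:area}
If $\xi\in\V$ and $\|\xi\|_*\le\varepsilon_0$, then
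\[
 \A_n(P_\xi)=\frac{h^2}{2n}\min_{s\in\mathbb R}\sum_jB(\tau_j/h-s)+O(h^2\|\xi\|_*).
\]
\end{lemma}
\begin{proof}
Put $\eta=h^2\|\xi\|_*$, and let $\varphi_0$ be the function $\varphi$ of $P_0$. It is even and $h$-periodic, with $|\varphi_0|\le Ch^2$ and $|\varphi_0'|\le Ch$. By \eqref{eq:phi}, $\varphi_0(hu)+\frac12h^2B(u)$ is $Ch^4$-Lipschitz in $u$. The function $B(\cdot+s)-B$ is piecewise linear and runs once from $-B(s)$ to $B(s)$ and back in each period. Its modulus therefore has mean $B(s)/2$. For $Y_j(\theta)=\varphi_0(\theta-\tau_j)-\varphi_0(\theta-sh)$ it follows that
\begin{equation}\label{eq:period}
 \int_0^h|Y_j|\,d\theta=\frac{h^3}4B(\tau_j/h-s)\,\big(1+O(h^2)\big).
\end{equation}
Since $Y_j$ is periodic and odd about $(\tau_j+sh)/2$, we also have
\begin{equation}\label{eq:median}
 \int_0^h|Y_j-k|\,d\theta\ge\int_0^h|Y_j|\,d\theta\qquad(k\in\mathbb R).
\end{equation}

The $j$th side of $P_\xi$ lies between the dilates by $e^{\rho_j}$ and $e^{\rho_{j+1}}$ of the corresponding chord of the unit circle. On that chord $\log|z|=\log\cos(a_j/2)-\log\cos((u-\frac12)a_j)$, whose derivative with respect to $a_j$ is $O(h)$. Also $\theta-\tau_j=h(j+u)+hx_ju$. Hence on $[\theta_j,\theta_{j+1}]$
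\[
 |\varphi(\theta)-\varphi_0(\theta-\tau_j)|\le|\rho_j|+|\rho_{j+1}|+Ch^2|x_j| .
\]
By \eqref{eq:norms}, these errors have total integral $O(\eta)$. The formula $|P_\xi|=\frac12\sum e^{\rho_j+\rho_{j+1}}\sin a_j$ and $\sum x_j=0$ give $|P_\xi|/|P_0|=1+O(\eta)$.

Let $R$ be a regular $n$-gon of area $|P_\xi|$, turned through $sh$, with center $z_0$ satisfying $|z_0|\le Ch^{-1/2}\eta$. On $[\theta_j,\theta_{j+1}]$ its logarithmic radial function about the origin is $\varphi_0(\theta-sh)+k_j+O(\eta)$, where $k_j=\re(z_0e^{-i\theta_j})$. Indeed, the terms omitted from the translation are $O(h|z_0|+|z_0|^2)$. Replacing each interval $[\theta_j,\theta_{j+1}]$ by a full period costs at most $Ch(h^2+|z_0|)\sum|x_j|\le C\eta$. Polar integration now gives
\begin{equation}\label{eq:polar}
 \frac{|P_\xi\mathbin\triangle R|}{|P_\xi|}=\frac{1+O(h^{3/2})}\pi\sum_j\int_0^h|Y_j-k_j|\,d\theta+O(\eta).
\end{equation}
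For $z_0=0$ and $s=0$ the right side is at most $C(h\|\tau\|_\infty+\eta)\le Ch^{-1/2}\eta$. An optimal $R$ thus has symmetric difference $O(h^{-1/2}\eta)$ from this centered copy. Comparing barycenters shows that its center satisfies the bound assumed above. Equations \eqref{eq:period}, \eqref{eq:median} and \eqref{eq:polar} give the lower bound in the lemma, and $z_0=0$ gives the upper bound. The relative errors contribute $O(h^{3/2}\cdot h^{-1/2}\eta)$.
\end{proof}

\paragraph{A Poincar\'e inequality.}
For $\chi\in H^1(\mathbb R/2\pi\mathbb Z)$,
\begin{equation}\label{eq:poincare}
 I(\chi):=\min_s\int_0^{2\pi}|\chi-s|\,d\theta\le\Big(\frac{\pi^3}6\int_0^{2\pi}\chi'^2\,d\theta\Big)^{1/2}.
\end{equation}
To see this, let $s$ be a median. On a component of $\{\chi\ne s\}$ of length $l$, integration by parts bounds $\int|\chi-s|$ by $(l^3/12)^{1/2}$ times the $L^2$ norm of $\chi'$ there. Each of the sets $\{\chi>s\}$ and $\{\chi<s\}$ has measure at most $\pi$, so $\sum l^3\le2\pi^3$. Cauchy--Schwarz proves \eqref{eq:poincare}. Equality holds for $\chi_*(\theta)=\theta(\pi-|\theta|)$, $|\theta|\le\pi$.

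In Lemma~\ref{lem:area}, first bound the minimum by the average over $s$. Then use $B(s)\le|s|$ and \eqref{eq:poincare} for the piecewise linear interpolant of $\tau$. Its Dirichlet integral is $h\|x\|^2$, and passing from $h\sum|\tau_j-s|$ to the integral costs $O(h^{3/2}\|x\|)$. The two resulting bounds are
\begin{equation}\label{eq:twobounds}
 \A_n(P_\xi)\le\frac{\pi^2}{3n^2}+Ch^2\|\xi\|_*,\qquad
 \A_n(P_\xi)\le\Big(\frac{\pi^4}{12n^3}\Big)^{1/2}\|x\|+Ch^2\|\xi\|_* .
\end{equation}

\section{Global stability}\label{sec:global}
\begin{proof}[Proof of \eqref{eq:explicit}]
Let $n\ge10$. If $D_n(P)\le4/(5n^5)$, then $D_n\ge h\A_n^2/3750000$ by \cite[proof of Theorem 33.7]{W}. This coefficient exceeds $1/(6\cdot10^5n)$. Otherwise $n^{-2}\le(5nD_n/4)^{1/2}$, and Proposition~\ref{prop:global} gives $\A_n\le186\sqrt{nD_n}$. Since $186^2<6\cdot10^5$, the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
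If $E_n\ge n^{-21/5}$, Proposition~\ref{prop:global} gives $\A_n^2\le180^2n^{1/5}E_n$. For large $n$ this is stronger than the claim. Otherwise Proposition~\ref{prop:local} lets us take $P=P_\xi$, with $\xi\in\V$ and $\|\xi\|_*\le Ch^{1/10}\le\varepsilon_0h^{1/15}$. The factor in \eqref{eq:convert} is $\pi\lambda/(\lambda-1)+O(h^3)$. Proposition~\ref{prop:sharp} gives
\[
 E_n\ge ch^4\|\xi\|_*^2,\qquad
 E_n\ge(1-Ch^{1/16})\,\frac{24\pi\zeta(3)\lambda}{(\lambda-1)n^4}\,\|x\|^2 .
\]
Insert both inequalities in the second bound of \eqref{eq:twobounds}. We obtain
\[
 \A_n\le(1+Ch^{1/16})\sqrt{nE_n/\kappa}+C\sqrt{E_n},
\]
which proves the theorem.
\end{proof}

Since $D_n\ge E_n$, it follows that $\liminf nc_n\ge\kappa$.

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:uniform}]
For any finite set of values of $n$, use $c_n>0$. Now let $n$ be large. If $E_n\ge\varepsilon_1n^{-4}$, Proposition~\ref{prop:global} gives $\A_n\le C\sqrt{E_n}$. Otherwise Proposition~\ref{prop:local} and \eqref{eq:allmodes} let us take $P=P_\xi$ with $h^4\|\xi\|_*^2\le CE_n$. The first bound of \eqref{eq:twobounds} then gives $\A_n\le\pi^2/(3n^2)+C\sqrt{E_n}$. In both cases use $E_n\le D_n$.
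\end{proof}

\section{Optimality of the constants}\label{sec:optimal}
The next two propositions complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:uniform}. In both we construct polygons with $\mu_1=\mu_2$, so that $D_n=E_n$.

\begin{proposition}[The leading coefficient]
We have $\limsup_{n\to\infty}nc_n\le\kappa$.
\end{proposition}
\begin{proof}
Let $\chi$ be a nonzero Fourier partial sum of $\chi_*$, rescaled so that $\|\chi'\|_\infty\le\varepsilon_0$. It contains only odd frequencies. In this proof constants may depend on $\chi$. Take $\tau_j=\chi(jh)$ and $\rho=0$. For large $n$ we have $\xi\in\V$ and
\[
 \|x\|_\infty\le\varepsilon_0,\qquad h\|x\|^2=\int\chi'^2+o(1),\qquad\|x'\|^2=O(h).
\]

\emph{The second variation.} For $-1<t<1$ the fan $t\xi$ is nearly regular, and Lemma~\ref{lem:glue} gives $\Gamma=O(h^4)$. By \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:X}, $\Theta=J(tx)+O(h^4)$ and $X=O(h^4)$. In particular $T=O(h^3)$. Equations \eqref{eq:dT} and \eqref{eq:dnTn} now give
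\[
 d(P_{t\xi})-d_n-J(tx)=O(h^4).
\]
The left side extends to a bounded holomorphic function by Lemma~\ref{lem:analytic}. Lemma~\ref{lem:two} shows that its second derivative at zero is $O(h^4L^2)$. Therefore
\begin{equation}\label{eq:hessian}
 \lim_{t\to0}\frac{d(P_{t\xi})-d_n}{t^2}=\frac{24\zeta(3)}{n^4h}\Big(\int\chi'^2+o(1)\Big),
\end{equation}
where $o(1)$ refers to $n\to\infty$. For fixed $n$, Lemma~\ref{lem:area} applies to $t\xi$ when $t$ is small. Since $B(s)=|s|-s^2$ for $|s|\le1$, it gives
\begin{equation}\label{eq:slope}
 \liminf_{t\downarrow0}\frac{\A_n(P_{t\xi})}t\ge\frac h{4\pi}\big(I(\chi)-O(h^{1/2})\big).
\end{equation}

\emph{Keeping the eigenvalue double.} Fix a large $n$. For a small symmetric traceless matrix $S$, consider the polygon $e^SP_{t\xi}$. By perturbation theory \cite{Ka}, its first two positive eigenvalues are those of a symmetric $2\times2$ matrix $M(t,S)$ that depends smoothly on $(t,S)$. The differential of $M$ at the origin is the restriction of $\mathfrak a'-\mu_1\mathfrak m'$ to the first eigenspace of $P_0$. Let $M^\circ$ be the traceless part of $M$.

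The first variation of $M^\circ$ is linear in the vertex parameters and equivariant under rotation by $h$. This rotation shifts the parameters cyclically and turns traceless matrices through $2h$. The first variation thus vanishes on every frequency other than $\pm2$ modulo $n$. For $n>\deg\chi+2$ we get $\partial_tM^\circ(0,0)=0$.

The variation of $M$ in the direction $S$ is $-2\int\nabla u_a\cdot S\nabla u_b$, where $u_1,u_2$ is an orthonormal basis of the first eigenspace. On the disk this matrix is a nonzero multiple of $S$. Indeed the map is equivariant, and
\[
 \int\big((\partial_1U)^2-(\partial_2U)^2\big)dm=\frac12\int(g'+g/r)^2dm>0 .
\]
Transplanted by the radial map, the first eigenspace of $P_0$ converges in $H^1$ to that of the disk. Hence $\partial_SM^\circ(0,0)$ is invertible for large $n$.

The implicit function theorem gives $S(t)=O_n(t^2)$ with $M^\circ(t,S(t))=0$. The polygon $\widetilde P_t=e^{S(t)}P_{t\xi}$ then has $D_n=E_n$. Its vertex parameters are $t\xi+O_n(t^2)$. Since $0$ is a critical point of $d$,
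\[
 d(\widetilde P_t)=d(P_{t\xi})+O_n(t^3),\qquad\A_n(\widetilde P_t)=\A_n(P_{t\xi})+O_n(t^2).
\]
Let $t\downarrow0$ and use \eqref{eq:convert}, \eqref{eq:hessian} and \eqref{eq:slope}. As $n^4h^3=8\pi^3n$, we obtain
\[
 \limsup_{n\to\infty}nc_n\le\frac{48\zeta(3)\lambda}{\lambda-1}\,\frac{\int\chi'^2}{I(\chi)^2}.
\]
The last quotient is unchanged by rescaling $\chi$. It tends to $6/\pi^3$ as the partial sums converge to $\chi_*$ in $H^1$.
\end{proof}

\begin{proposition}[The threshold]
For every large $n$ divisible by three there is a convex $n$-gon $P$ with
\[
 \A_n(P)=\frac{\pi^2}{3n^2}+O(n^{-5/2}),\qquad D_n(P)=O(n^{-5}\log^3n).
\]
Consequently $D_n(P)/(\A_n(P)-a/n^2)^2\to0$ for each $a<\pi^2/3$.
\end{proposition}
\begin{proof}
Let $\psi$ have period $2\pi/3$ and run linearly from $0$ to $1$ and back in each period. Take $\rho=0$ and $\tau_j=h\psi(jh)$, with the mean subtracted. Then $\xi\in\V$ and $\|\xi\|_*^2=O(h)$. The values of $\psi$ are uniformly distributed on $[0,1]$, so $n^{-1}\sum_jB(\tau_j/h-s)=1/6+O(h)$ uniformly in $s$. Lemma~\ref{lem:area} gives the asymmetry of $P=P_\xi$, and \eqref{eq:sharp} gives $E_n(P)=O(h^5L^3)$.

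Each $P_{t\xi}$, $0\le t\le1$, is invariant under rotation by $2\pi/3$. By the proof of Lemma~\ref{lem:analytic}, the real two-dimensional spectral subspace of $\mu_1,\mu_2$ depends continuously on $t$. The trace of the rotation on this subspace is $2$ or $-1$, and it is $-1$ at $t=0$. It is therefore $-1$ at $t=1$, and the subspace contains no invariant line. Hence $\mu_1(P)=\mu_2(P)$ and $D_n(P)=E_n(P)$.
\end{proof}

\end{document}
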